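\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{opr}{Open Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\Hil}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathbf B}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\br}{\mathbf r}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
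\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}

\begin{document}

\title[Simple masas and quasi-regular inclusions]{Simple masas in finite index and quasi-regular inclusions of II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the behavior of simple masas, those whose left and right actions generate a maximal abelian algebra, under inclusions of II$_1$ factors. We prove that a subfactor of finite Jones index has a simple masa if and only if the ambient factor has one, which answers a question of Popa. More generally, the existence of a simple masa passes to every quasi-regular extension with bounded multiplicities. In particular, the crossed product of the hyperfinite II$_1$ factor by an outer action of any countable group has a simple masa, as does the symmetric enveloping factor of any extremal hyperfinite subfactor. The main tool is a zero--one law for approximate cyclicity in bimodules of finite index, which rests on an extension of the double ergodicity theorem of Das and Peterson.
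\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the position of a maximal abelian subalgebra (masa) $A$ in a II$_1$ factor $M$ comes from viewing $L^2(M)$ as an $A$-$A$ bimodule. The smallest this bimodule can be is cyclic. Following Takesaki \cite{Ta}, the masa is then called \emph{simple}; equivalently, the algebra $A\vee JAJ$ generated by the left and right actions of $A$ is maximal abelian in $\B(L^2(M))$. Throughout the paper, II$_1$ factors have separable predual.

\vskip 0.08in
\noindent Cartan subalgebras are simple \cite{FM}, so every group-measure space factor has a simple masa. Ge \cite{Ge} used free entropy to show that the free group factors have none, and Dykema \cite{Dy} and Ge and Popa \cite{GP} excluded masas of finite multiplicity in these factors. Popa \cite{Po16} characterized the factors which have a simple masa by a local approximation property, called \emph{s-thinness}, and showed that they form a class closed under amplifications and inductive limits. Krogager and Vaes \cite{KV} then constructed strongly solid factors in this class, which is therefore strictly larger than the class of factors with a Cartan subalgebra.

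\vskip 0.08in
\noindent In the last section of \cite{Po16}, Popa asked whether a subfactor $N\subseteq M$ of finite Jones index is s-thin exactly when $M$ is. The difficulty is that a simple masa $A\subseteq N$ says nothing directly about $L^2(M)\ominus L^2(N)$. Even for $M=N\rtimes_\alpha\mathbb Z/2\mathbb Z$, this part of the bimodule depends on the relative position of $A$ and $\alpha(A)$. Our first result answers the question.

\begin{thmx}\label{thmA}
Let $N\subseteq M$ be an inclusion of {\rm II}$_1$ factors with finite Jones index. Then $M$ has a simple masa if and only if $N$ has a simple masa.
\end{thmx}

\noindent We now describe the contents of the paper and the remaining results. Section \ref{sec:background} contains background on bimodules, together with a quantitative form of Popa's local property. To a bimodule $\Hil$ over two II$_1$ factors we attach a number $\kappa(\Hil)\in[0,1]$. It measures the proportion of an arbitrary finite set of vectors that can be captured by a single cyclic subspace, after refining given partitions of unity on the left and on the right. A factor $M$ has a simple masa precisely when $\kappa(L^2(M))=1$.

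\vskip 0.08in
\noindent Section \ref{section:averaging} concerns averaging over the left and right unitary groups. Das and Peterson \cite{DP} proved that an operator on $L^2(M)$ which is harmonic for a suitable random walk on the left and for its mirror image on the right must be scalar. This is a noncommutative counterpart of double ergodicity of the Poisson boundary \cite{Ka}; see \cite{Po19} for a related circle of problems on cyclic bimodules. A bimodule of finite index has no evident mirror symmetry, but we show that the resulting averaging property still holds for it (Theorem \ref{thm:averaging}).

\vskip 0.08in
\noindent In Section \ref{section:zeroone} we prove that $\kappa(\Hil)\in\{0,1\}$ for every multiplicity free bimodule of finite index (Theorem \ref{thm:zeroone}). The proof combines the averaging theorem with an estimate borrowed from quantum information theory, namely that random local measurements detect the Hilbert--Schmidt distance between two states with a constant independent of dimension \cite{MWW,LW}.

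\vskip 0.08in
\noindent The applications are in Section \ref{section:applications}. Finite index gives a positive lower bound for $\kappa$, and the zero--one law turns it into the following statement.

\begin{thmx}\label{thmB}
Let $P$ and $Q$ be {\rm II}$_1$ factors, and suppose that $Q$ has a simple masa. Let $\Hil$ be a countable direct sum of pairwise inequivalent irreducible $P$-$Q$ bimodules of finite index. Then there are masas $A\subseteq P$ and $B\subseteq Q$ whose left and right actions generate a maximal abelian subalgebra of $\B(\Hil)$.
\end{thmx}

\noindent Recall that an inclusion $N\subseteq M$ is \emph{quasi-regular} if $M$ is generated by the quasinormalizers of $N$. When the inclusion is also irreducible, $L^2(M)$ is a direct sum of irreducible $N$-$N$ bimodules of finite index, each with finite multiplicity (see \cite{PSV}). Theorem \ref{thmA} is a consequence of the next result, which allows infinite index.

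\begin{thmx}\label{thmC}
Let $N\subseteq M$ be {\rm II}$_1$ factors. Suppose that $L^2(M)$ is a direct sum of irreducible $N$-$N$ bimodules of finite index, in which no equivalence class occurs more than $n$ times, for some $n<\infty$. If $N$ has a simple masa, then so does $M$. If $n=1$, then $M$ has a simple masa contained in $N$.
\end{thmx}

\noindent No amenability is assumed here, either of the factors or of the inclusion. We obtain in particular the following new examples.

\begin{corx}\label{corD}
Each of the following {\rm II}$_1$ factors has a simple masa.
\begin{enumerate}
\item The crossed product $N\rtimes G$, where $N$ has a simple masa $($for instance, $N$ is hyperfinite$)$ and $G$ is a countable group acting on $N$ by an outer cocycle action.
\item The group factor $L(G)$, where $G$ is countable and has an amenable commensurated subgroup $H\neq\{1\}$ such that every $g\in G\setminus\{1\}$ has infinitely many conjugates under $H$.
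\item The symmetric enveloping factor of an extremal finite index inclusion of hyperfinite {\rm II}$_1$ factors.
\end{enumerate}
\end{corx}

\section{Background and Preliminaries}\label{sec:background}

\noindent We collect here the facts on bimodules that will be used, and introduce the invariant $\kappa$. General references are \cite{AP,Jo}. Hilbert spaces are separable, inner products are linear in the first variable, and $|\xi\rangle\langle\eta|$ denotes the operator $\zeta\mapsto\ip{\zeta}{\eta}\xi$. The letters $P$ and $Q$ always denote II$_1$ factors.

\subsection{Bimodules of finite index}\label{sub:bimodules}
For a $P$-$Q$ bimodule $\Hil$, let $\End(\Hil)$ be the algebra of bounded operators commuting with both actions. The bimodule has \emph{finite index} if its dimensions over $P$ and over $Q$ are finite. In this case the commutant of each action is a II$_1$ factor and $\End(\Hil)$ is finite-dimensional. We call $\Hil$ \emph{multiplicity free} if $\End(\Hil)$ is abelian. For nonzero projections $p\in P$ and $q\in Q$, the corner $p\Hil q$ is a $pPp$-$qQq$ bimodule of finite index, and restriction maps $\End(\Hil)$ isomorphically onto $\End(p\Hil q)$. We call $\Hil$ an \emph{equivalence bimodule} if $P$ is the whole commutant of the right action.

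\vskip 0.08in
\noindent Let $\Hil$ be irreducible of finite index, and let $\widetilde P$ be the commutant of the right action. Then $P\subseteq\widetilde P$ is an irreducible subfactor of finite index. The downward basic construction \cite{Jo} provides a finite index subfactor $P_0\subseteq P$ and a projection $e\in P_0'\cap\widetilde P$ such that
\begin{equation}\label{eq:tunnel}
E_P(e)=[\widetilde P:P]^{-1}1\quad\text{and}\quad e\widetilde Pe=P_0e.
\end{equation}
In particular, $e\Hil$ is an equivalence $P_0$-$Q$ bimodule.

\vskip 0.08in
\noindent We will also use the following standard fact. If $B\subseteq D$ are tracial von Neumann algebras, then $E_{B'\cap D}$ is a pointwise $w^*$-limit of convex combinations of the maps $x\mapsto u^*xu$, $u\in\U(B)$. This follows by taking the element of minimal norm in the closed convex hull of an orbit in $L^2(D)^{\oplus k}$.

\subsection{Partitions and s-thin bimodules}
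A \emph{partition} in $P$ is a finite set $\bp$ of nonzero projections with sum $1$. We write $P_\bp=\bigoplus_{p\in\bp}pPp$ for its relative commutant. Let $\bp$ and $\bq$ be partitions in $P$ and $Q$, let $\xi=(\xi_1,\ldots,\xi_m)$ be a tuple of vectors in a $P$-$Q$ bimodule $\Hil$, and put $\norm{\xi}^2=\sum_k\norm{\xi_k}^2$. For $p\in\bp$ and $q\in\bq$, define
\[
X_{p,q}:\C^m\to\Hil,\quad X_{p,q}\alpha=\sum_k\alpha_k\,p\xi_kq,\qquad G_{p,q}=X_{p,q}^*X_{p,q},
\]
and set
\[
c(\xi;\bp,\bq)=\sum_{p,q}\norm{G_{p,q}}=\sum_{p,q}\norm{X_{p,q}}^2.
\]
For $\zeta\in\Hil$, let $[\bp\zeta\bq]$ be the linear span of the vectors $p\zeta q$. Since $\norm{G_{p,q}}$ is the maximum of $\sum_k|\ip{\xi_k}{\zeta}|^2$ over unit vectors $\zeta\in p\Hil q$, we have
\begin{equation}\label{eq:distance}
\norm{\xi}^2-c(\xi;\bp,\bq)=\min_{\zeta\in\Hil}\sum_k\dist(\xi_k,[\bp\zeta\bq])^2.
\end{equation}
If $(\ba,\bb)$ refines $(\bp,\bq)$, then $G_{p,q}=\sum_{a\leqslant p,\,b\leqslant q}G_{a,b}$, so $c$ increases under refinement. The function $c(\,\cdot\,;\bp,\bq)^{1/2}$ is a seminorm dominated by $\norm{\cdot}$. For unitaries $u\in P$ and $v\in Q$, and for any projection $z\in\B(\Hil)$ commuting with the actions of $\bp$ and $\bq$, we have
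\begin{equation}\label{eq:basic}
c(u\xi v;\bp,\bq)=c(\xi;u^*\bp u,v\bq v^*),\qquad c(\xi;\bp,\bq)\geqslant c(z\xi;\bp,\bq).
\end{equation}

\begin{definition}
For a nonzero bimodule $\Hil$, let $\kappa(\Hil)$ be the largest number $\kappa$ such that
\[
\sup\{c(\xi;\ba,\bb):(\ba,\bb)\text{ refines }(\bp,\bq)\}\geqslant\kappa\norm{\xi}^2
\]
for all tuples $\xi$, of any length, and all partitions $\bp,\bq$. We say that $\Hil$ is \emph{s-thin} if $\kappa(\Hil)=1$.
\end{definition}

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item $\kappa(\Hil_1\oplus\cdots\oplus\Hil_n)\geqslant n^{-1}\min_j\kappa(\Hil_j)$.
\item The closure of an increasing union of s-thin bimodules is s-thin.
\item A nonzero corner $p\Hil q$ of an s-thin bimodule is s-thin over $pPp$ and $qQq$.
\item If $P_0\subseteq P$ and $Q_0\subseteq Q$ are {\rm II}$_1$ subfactors, then $\kappa({}_P\Hil_Q)\geqslant\kappa({}_{P_0}\Hil_{Q_0})$.
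\end{enumerate}
\end{lem}

\begin{proof}
For (1), one of the summands carries at least $1/n$ of $\norm{\xi}^2$, and we apply the inequality in \eqref{eq:basic}. Part (2) holds because $c^{1/2}$ is $1$-Lipschitz in $\xi$. For (3), complete partitions of $p$ and $q$ by adding $1-p$ and $1-q$. For (4), given $\bp$ and $\bq$, choose unitaries $u\in P$ and $v\in Q$ with $u\bp u^*\subseteq P_0$ and $v^*\bq v\subseteq Q_0$. Refine these partitions in $P_0$ and $Q_0$ for the tuple $u\xi v$, and use the equality in \eqref{eq:basic}.
\end{proof}

\noindent The next proposition is a bimodule version of Popa's local characterization in \cite{Po16}, and its proof follows his iterative method.

\begin{prop}\label{prop:local}
The following hold.
\begin{enumerate}
\item If $Q$ has a simple masa, then $L^2(Q)$ is s-thin, as is every equivalence $P$-$Q$ bimodule.
\item If $\Hil$ is an s-thin $P$-$Q$ bimodule, then there are masas $A\subseteq P$ and $B\subseteq Q$ whose actions generate a maximal abelian subalgebra of $\B(\Hil)$.
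\item If $N\subseteq M$ are {\rm II}$_1$ factors with $N'\cap M=\C1$, and $L^2(M)$ is s-thin as an $N$-$N$ bimodule, then $M$ has a simple masa contained in $N$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $A\subseteq Q$ be a simple masa, and let $\zeta$ be a cyclic vector for $A\vee JAJ$. As in Lemma \ref{lem:basic}(4), it is enough to consider partitions $\bp,\bq\subseteq A$. Choose successively finer partitions $\br_n$ which refine both and generate $A$. The spaces $[\br_n\zeta\br_n]$ increase and have dense union, so $L^2(Q)$ is s-thin by \eqref{eq:distance}. The factor $\mathbb M_n(Q)$ has the simple masa $\C^n\otimes A$, and every equivalence bimodule is a corner of some $L^2(\mathbb M_n(Q))$. Lemma \ref{lem:basic}(3) gives the second assertion.

\vskip 0.06in
\noindent (2) Using \eqref{eq:distance} and a dense sequence in $\Hil$, choose successively finer partitions $\bp_n$, $\bq_n$ and vectors $\zeta_n$ such that $\dist(\xi,[\bp_n\zeta_n\bq_n])\to0$ for every $\xi\in\Hil$. Let $A$ and $B$ be masas containing all the $\bp_n$ and all the $\bq_n$, respectively, and let $\mathcal Z$ be the abelian von Neumann algebra generated by their actions. The projections $f_n\in\mathcal Z'$ onto $\overline{\mathcal Z\zeta_n}$ tend strongly to $1$. Each $f_n\mathcal Z'f_n$ is the commutant of an abelian algebra with a cyclic vector, and so is abelian. Passing to the limit in $f_nSf_nTf_n=f_nTf_nSf_n$, for $S,T\in\mathcal Z'$, shows that $\mathcal Z'$ is abelian. Hence $\mathcal Z'=\mathcal Z$.

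\vskip 0.06in
\noindent (3) Let $\bp$ be a partition in $N$, let $F\subseteq M$ be finite, and let $\eps>0$. We first find a refinement $\br\subseteq N$ of $\bp$ and a vector $\zeta\in L^2(M)$ such that $\dist(x,[\br\zeta\br])<\eps$ for $x\in F$.

Every irreducible subfactor contains a masa of the ambient factor \cite{Po81} (see also \cite[Corollary 1.2.3]{Po16}). Applying this to the inclusions $pNp\subseteq pMp$, we obtain a masa $D$ of $M$ with $\bp\subseteq D\subseteq N$. For a sufficiently fine partition $\{e_1,\ldots,e_k\}\subseteq D$ refining $\bp$, each $\sum_ie_ixe_i$ with $x\in F$ is close to $E_D(x)$, and so lies within $\eps/2$ of the span of the $e_i$ in $\norm{\cdot}_2$.

Start with $\br=\{e_1,\ldots,e_k\}$, and treat the ordered pairs $i\neq j$ one at a time. For the pair $(i,j)$, apply s-thinness to the tuple $(e_ixe_j)_{x\in F}$ and the current partitions $(\br,\br)$, obtaining a refinement $(\ba,\bb)$. Replace the members of $\br$ under $e_i$ by those of $\ba$, and the members under $e_j$ by those of $\bb$. This gives a partition, because $e_ie_j=0$. Later refinements only increase $c$, so at the end there are vectors $\zeta_{ij}\in e_iL^2(M)e_j$ with
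\[
\dist(e_ixe_j,[\br\zeta_{ij}\br])<\eps/(2k^2),\qquad x\in F,\ i\neq j.
\]
For $\zeta=1+\sum_{i\neq j}\zeta_{ij}$, the space $[\br\zeta\br]$ contains every $e_i$ and every $[\br\zeta_{ij}\br]$, as required.

Iterating, we obtain successively finer partitions $\br_n\subseteq N$ and vectors $\zeta_n$ with $\dist(\xi,[\br_n\zeta_n\br_n])\to0$ for all $\xi\in L^2(M)$. Let $A$ be the von Neumann algebra generated by the $\br_n$. The argument in (2) shows that $A\vee JAJ$ is maximal abelian. An element $x\in A'\cap M$ and the projection onto $L^2(A)$ both lie in the abelian algebra $(A\vee JAJ)'$, so they commute, and $x\in A$. Thus $A$ is a masa of $M$.
\end{proof}

\section{Averaging over left and right unitaries}\label{section:averaging}

\noindent Let $\Hil$ be a $P$-$Q$ bimodule, and let $\mu$ and $\nu$ be finitely supported probability measures on $\U(P)$ and $\U(Q)$. The associated \emph{product average} is the normal unital completely positive map on $\B(\Hil)$ given by
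\[
\Phi_{\mu,\nu}(T)\xi=\sum_{u,v}\mu(u)\nu(v)\,u^*T(u\xi v)v^*.
\]
Product averages are closed under composition, and they are $\End(\Hil)$-bimodular. It will be important later that $u$ and $v$ are independent. The main result of this section is as follows.

\begin{thm}\label{thm:averaging}
Let $\Hil$ be a $P$-$Q$ bimodule of finite index, and let $\varphi$ be a normal linear functional on $\B(\Hil)$ which vanishes on $\End(\Hil)$. Then $\inf_\Phi\norm{\varphi\circ\Phi}=0$, where $\Phi$ ranges over all product averages.
\end{thm}

\noindent We begin with a version of the double ergodicity theorem of \cite{DP} for operators with values in an arbitrary bimodule. The proof adapts the bilateral shift argument of Kaimanovich \cite{Ka}.

\begin{lem}\label{lem:double}
Let $N$ be a {\rm II}$_1$ factor, let $\K$ be an $N$-$N$ bimodule, and let $\mathcal S\subseteq\B(L^2(N),\K)$ be the space of bimodular operators. Define product averages on $\B(L^2(N),\K)$ by the formula above. Then every normal functional $\varphi$ on $\B(L^2(N),\K)$ satisfies $\inf_\Phi\norm{\varphi\circ\Phi}\leqslant\norm{\varphi|_{\mathcal S}}$.
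\end{lem}

\begin{proof}
Let $\mu$ be a probability measure with full support on a countable $\norm{\cdot}_2$-dense subgroup $\mathcal G\subseteq\U(N)$. Define commuting $w^*$-continuous contractions $\mathsf L,\mathsf R$ on $\B(L^2(N),\K)$ by
\[
\mathsf L(T)\xi=\sum_u\mu(u)\,u^*T(u\xi),\qquad\mathsf R(T)\xi=\sum_u\mu(u)\,T(\xi u)u^*.
\]
We claim that an operator $T$ fixed by both maps lies in $\mathcal S$.

Let $(u_j)_{j\in\mathbb Z}$ be the coordinates on $(\mathcal G,\mu)^{\mathbb Z}$, and let $\theta$ be the shift, so that $u_j\circ\theta=u_{j+1}$. For $m,n\geqslant0$, put
\[
f_{m,n}=(u_{1-m}\cdots u_0)^*\,T(u_{1-m}\cdots u_0u_1\cdots u_n)\,(u_1\cdots u_n)^*.
\]
Since $T$ is fixed by $\mathsf L$ and $\mathsf R$, this is a bounded $\K$-valued martingale. It converges in $L^2$ to a function $f$, and $f_{m,n}$ is the conditional expectation of $f$ given $u_{1-m},\ldots,u_n$. The identity $f_{m+1,n-1}\circ\theta=u_1^*f_{m,n}u_1$ gives $f\circ\theta=u_1^*fu_1$. Hence, for $n\geqslant1$,
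\[
f\circ\theta^n=(u_1\cdots u_n)^*f\,(u_1\cdots u_n),\qquad f\circ\theta^{-n}=(u_{1-n}\cdots u_0)f\,(u_{1-n}\cdots u_0)^*.
\]
For $I\subseteq\mathbb Z$, let $V_I$ be the space of square-integrable $\K$-valued functions of the coordinates in $I$. Stationarity and the first identity give
\[
\dist(f,V_{(-\infty,0]})=\dist(f\circ\theta^n,V_{(-\infty,n]})=\dist(f,V_{(-\infty,n]})\longrightarrow0.
\]
In the same way, the second identity gives $\dist(f,V_{[1,\infty)})=\dist(f,V_{[1-n,\infty)})\to0$. Thus $f$ is measurable with respect to two independent $\sigma$-algebras, and is constant. It follows that $f_{1,0}=f_{0,1}=f_{0,0}$, that is, $T(u)=uT(1)=T(1)u$ for $u\in\mathcal G$. By density and linearity this holds for every element of $N$, which proves the claim.

Now let $\mathsf A_n=n^{-2}\sum_{i,j=1}^n\mathsf L^i\mathsf R^j$. For any contractions $T_n$, every $w^*$-cluster point of $(\mathsf A_n(T_n))_n$ is a contraction fixed by $\mathsf L$ and $\mathsf R$. Therefore $\limsup_n\norm{\varphi\circ\mathsf A_n}\leqslant\norm{\varphi|_{\mathcal S}}$. Each $\mathsf A_n$ is defined by a product of two countably supported measures, and so is a norm limit of product averages.
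\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:averaging}]
Write $1$ as a sum of minimal projections $z$ of $\End(\Hil)$. Each functional $T\mapsto\varphi(Tz)$ vanishes on $\End(\Hil)$. Composition with a product average preserves this property and does not increase norms, so we may treat these functionals one after another. Thus we fix $z$ and assume that $\varphi(T)=\varphi(Tz)$ for all $T$. This condition is also preserved by product averages. By iteration, it suffices to find $\rho<1$, depending only on $\Hil$ and $z$, such that every such $\varphi\neq0$ admits a product average $\Phi$ with $\norm{\varphi\circ\Phi}\leqslant\rho\norm{\varphi}$.

\medskip
\noindent{\bf Step 1.} \emph{A copy of a trivial bimodule inside $z\Hil$.}

\medskip
\noindent Choose $P_0$ and $e$ as in \eqref{eq:tunnel} for the irreducible bimodule $z\Hil$. Choose nonzero projections $p\in P_0$ and $q\in Q$ with $\tau(p)\dim_Q(ez\Hil)=\tau(q)$, and let $f\leqslant z$ be the projection onto $p(ez\Hil)q$. Then $f\Hil$ has dimension one over $N=qQq$, and the commutant of $N$ on it is $pP_0p$. We may therefore identify $pP_0p$ with $N$ so that $f\Hil\cong L^2(N)$ as an $N$-$N$ bimodule. With this identification, $\K=p\Hil q$ is an $N$-$N$ bimodule of finite index. The space $\mathcal S$ of bimodular operators $f\Hil\to\K$ is thus finite-dimensional. We regard its elements as operators on $\Hil$ which vanish on $(1-f)\Hil$; in particular, $f\in\mathcal S$.

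Every $S\in\mathcal S$ commutes with the right action of $qQq\oplus(1-q)Q(1-q)$. The commutant $D$ of this action is a finite von Neumann algebra containing $P$. Let $E_1:D\to P'\cap D$ and $E_2:P'\to\End(\Hil)$ be trace-preserving conditional expectations, where $P'$ is the commutant of the left action. Both are faithful and fix $z$. Since $z$ is minimal, $E_2E_1(f)=sz$ for some $s>0$, which does not depend on $\varphi$.

\medskip
\noindent{\bf Step 2.} \emph{The first average.}

\medskip
\noindent Write $\varphi(T)=\sum_i\ip{Ty_i}{y_i'}$, with $y_i\in z\Hil$ and $\sum_i\norm{y_i}^2=\sum_i\norm{y_i'}^2=\norm{\varphi}$, and put $\psi(T)=\sum_i\ip{Ty_i}{y_i}$. Let $\eps>0$. On the finite-dimensional space $\mathcal S$, the map $E_2E_1$ is a $w^*$-limit of product averages. Indeed, by Section \ref{sub:bimodules} we may first choose $\nu$ to approximate $E_2$ on $E_1(\mathcal S)$, and then choose $\mu$ to approximate $E_1$ on $\mathcal S$. Since $\varphi\circ E_2E_1=0$, there is a product average $\Phi_0$ such that $\varphi_0=\varphi\circ\Phi_0$ satisfies
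\[
\norm{\varphi_0|_{\mathcal S}}\leqslant\eps\norm{\varphi}\quad\text{and}\quad\psi(\Phi_0(f))\geqslant\tfrac s2\norm{\varphi}.
\]
The Cauchy--Schwarz inequality then gives, for $T\in\B(\Hil)$,
\begin{equation}\label{eq:rest}
|\varphi_0(T(1-f))|\leqslant\norm{T}\,\psi(\Phi_0(1-f))^{1/2}\norm{\varphi}^{1/2}\leqslant\sqrt{1-s/2}\,\norm{T}\norm{\varphi}.
\end{equation}

\medskip
\noindent{\bf Step 3.} \emph{The second average.}

\medskip
\noindent By Lemma \ref{lem:double}, there is a product average $\Psi$ on $\B(f\Hil,\K)$, given by measures on $\U(N)$, such that $\norm{\varphi_0\circ\Psi}\leqslant2\eps\norm{\varphi}$. Replace each left unitary $u$ by $\pm u+(1-p)$, and each right unitary $v$ by $\pm v+(1-q)$, with independent uniform signs. This defines a product average $\Phi_1$ on $\B(\Hil)$. Averaging over the signs removes the components outside $\K$, so
\[
\Phi_1(T)f=\Psi(P_\K Tf),
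\]
where $P_\K$ is the projection onto $\K$. Together with \eqref{eq:rest}, applied to $\Phi_1(T)$, this gives
\[
\norm{\varphi\circ\Phi_0\circ\Phi_1}\leqslant\big(2\eps+\sqrt{1-s/2}\,\big)\norm{\varphi}.
\]
The constant is less than $1$ once $\eps$ is small, depending only on $s$.
\end{proof}

\noindent We will use the theorem in the following form. Say that $y_1,y_2\in\Hil$ are \emph{orthogonal over} $(\bp,\bq)$ if $\ip{z(py_1q)}{y_2}=0$ for all $z\in\End(\Hil)$, $p\in\bp$ and $q\in\bq$.

\begin{cor}\label{cor:blocks}
Let $\Hil$ have finite index, let $y_1,y_2$ be orthogonal over $(\bp,\bq)$, and let $\eps>0$. Then there are finitely supported probability measures $\mu$ on $\U(P_\bp)$ and $\nu$ on $\U(Q_\bq)$ such that
\[
\sum_{p,q}\Big\Vert\sum_{u,v}\mu(u)\nu(v)\,|puy_1vq\rangle\langle puy_2vq|\Big\Vert_1<\eps,
\]
where $\norm{\cdot}_1$ is the trace norm.
\end{cor}

\begin{proof}
The functional $\varphi_{p,q}(T)=\ip{T(py_1q)}{py_2q}$ on $\B(p\Hil q)$ vanishes on $\End(p\Hil q)$. Measures $\mu,\nu$ as in the statement induce a product average on each corner, and the norm of the averaged functional is the corresponding term of the sum. Now apply Theorem \ref{thm:averaging} to the corners one at a time, extending unitaries of $pPp$ and $qQq$ by $1-p$ and $1-q$. At each stage the functionals on the other corners still vanish on the endomorphisms, and their norms do not increase.
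\end{proof}

\section{A zero--one law for bimodules of finite index}\label{section:zeroone}

\noindent This section is devoted to the proof of the following result.

\begin{thm}\label{thm:zeroone}
Let $\Hil$ be a multiplicity free $P$-$Q$ bimodule of finite index. If $\kappa(\Hil)>0$, then $\Hil$ is s-thin.
\end{thm}

\noindent For $y_1,y_2\in\Hil$ and partitions $\bp,\bq$, put
\[
d_{\bp,\bq}(y_1,y_2)=\sup\sum_{a\in\ba,\,b\in\bb}\Big|\norm{ay_1b}^2-\norm{ay_2b}^2\Big|,
\]
where the supremum is over all refinements $(\ba,\bb)$ of $(\bp,\bq)$. Our aim is to bound this quantity from below for orthogonal vectors, by a constant which does not depend on the partitions. We need two lemmas. The first allows us to apply contractions to the vectors, at the cost of a universal constant.

\begin{lem}\label{lem:contractions}
Let $(\ba,\bb)$ refine $(\bp,\bq)$, and let $x\in P_\bp$ and $w\in Q_\bq$ be contractions. Then, for all $y_1,y_2\in\Hil$,
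\[
\sum_{a,b}\Big|\norm{axy_1wb}^2-\norm{axy_2wb}^2\Big|\leqslant81\,d_{\bp,\bq}(y_1,y_2).
\]
\end{lem}

\begin{proof}
Consider the families $(X_a)_{a\in\ba}$ in $P$ of the form $X_a=\sum_{r\in\br_a}c_rr$, where $|c_r|\leqslant1$ and the $\br_a$ are disjoint subsets of some partition refining $\bp$. Let $\mathcal C$ be their $w^*$-closed absolutely convex hull. It is invariant under conjugation by $\U(P_\bp)$. Define a set $\mathcal D$ of families $(Y_b)_{b\in\bb}$ in $Q$ in the same way. Then
\[
\sum_{a,b}\big|\ip{X_ay_1Y_b}{y_1}-\ip{X_ay_2Y_b}{y_2}\big|\leqslant d_{\bp,\bq}(y_1,y_2),\qquad(X_a)\in\mathcal C,\ (Y_b)\in\mathcal D.
\]
This is immediate for the generating families, and the left side is a $w^*$-continuous seminorm in each family separately. It therefore suffices to prove that $(x^*ax)_a\in9\mathcal C$. The same argument, applied to $w^*$, will give $(wbw^*)_b\in9\mathcal D$.

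First, let $e\in P_\bp$ be a projection commuting with $\ba$, and let $t\in P_\bp$ satisfy $tt^*=e$ and $t^*t=1-e$. For $j=0,1,2,3$, the element $v_j=(e+i^jt)/\sqrt2$ satisfies $v_jv_j^*=e$. Hence the $v_j^*av_j$, $a\in\ba$, are mutually orthogonal projections, each under a member of $\bp$, and $(v_j^*av_j)_a\in\mathcal C$. Since $\sum_ji^{-j}v_j^*av_j=2at$, we obtain $(at)_a\in2\mathcal C$. In a finite von Neumann algebra, every contraction is an average of two unitaries. Thus, if $e$ and $1-e$ are equivalent in $P_\bp$, every contraction in $eP_\bp(1-e)$ is an average of two partial isometries $t$ as above. It follows that
\begin{equation}\label{eq:offdiagonal}
(aeu(1-e))_a\in2\mathcal C,\qquad u\in\U(P_\bp).
\end{equation}

Next, choose a masa $D\subseteq P$ containing $\ba$. Choose partitions $\br_0=\ba,\br_1,\ldots$ generating $D$, such that $\br_{n+1}$ is obtained by dividing each member of $\br_n$ into two halves of equal trace. For $u\in\U(P_\bp)$, the elements $u_n=\sum_{r\in\br_n}rur$ converge strongly to $E_D(u)$. Let $e$ be the sum of one half of each member of $\br_n$, the halves being chosen independently and uniformly. Then \eqref{eq:offdiagonal} applies to $e$, and
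\[
\E[eu(1-e)]=\tfrac14(u-u_n)+\tfrac12(u_n-u_{n+1}).
\]
Letting $n\to\infty$, we get $(a(u-E_D(u)))_a\in8\mathcal C$. Approximation by step functions gives $(aE_D(u))_a\in\mathcal C$, so $(au)_a\in9\mathcal C$.

Finally, for $u,u'\in\U(P_\bp)$ we have $u^*au'=u^*(au'u^*)u$, so $(u^*au')_a\in9\mathcal C$. Writing $x$ as an average of two unitaries of $P_\bp$ completes the proof.
\end{proof}

\noindent The second lemma is a Gaussian form of the estimate in \cite{MWW,LW}.

\begin{lem}\label{lem:gaussian}
Let $g\in\C^I$ and $h\in\C^J$ be independent standard complex Gaussian vectors, where $I$ and $J$ are finite. Then every self-adjoint operator $\Delta$ on $\C^I\otimes\C^J$ satisfies
\[
\E\,|\ip{\Delta(g\otimes h)}{g\otimes h}|\geqslant\tfrac1{81}\norm{\Delta}_{\HS}.
\]
\end{lem}

\begin{proof}
Let $Z=\ip{\Delta(g\otimes h)}{g\otimes h}$, and let $\Delta_I,\Delta_J$ be the partial traces of $\Delta$. Wick's formula gives
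\[
\E Z^2=(\Tr\Delta)^2+\Tr(\Delta_I^2)+\Tr(\Delta_J^2)+\Tr(\Delta^2)\geqslant\norm{\Delta}_{\HS}^2.
\]
Since $Z$ is a polynomial of degree at most four in Gaussian variables, hypercontractivity \cite[Theorem 5.10]{Ja} gives $\norm{Z}_{L^4}\leqslant9\norm{Z}_{L^2}$. By H\"older's inequality, $\norm{Z}_{L^2}^3\leqslant\norm{Z}_{L^1}\norm{Z}_{L^4}^2$, and the result follows.
\end{proof}

\begin{prop}\label{prop:separation}
Let $\Hil$ be a bimodule of finite index with $\kappa=\kappa(\Hil)>0$. There is $\delta>0$, depending only on $\kappa$, such that
\[
d_{\bp,\bq}(y_1,y_2)\geqslant\delta\norm{y_1}^2
\]
whenever $y_1,y_2\in\Hil$ have the same norm and are orthogonal over $(\bp,\bq)$.
\end{prop}

\begin{proof}
We may assume that $\norm{y_1}=\norm{y_2}=1$. Choose $\mu$ and $\nu$ as in Corollary \ref{cor:blocks} for $\eps=\kappa/4$, and let $I$ and $J$ be their supports. The tuple
\[
\xi=\big(\sqrt{\mu(u)\nu(v)}\,uy_1v\big)_{(u,v)\in I\times J}
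\]
has norm one, so there is a refinement $(\ba,\bb)$ of $(\bp,\bq)$ with $c(\xi;\ba,\bb)\geqslant\kappa/2$. For $a\in\ba$ and $b\in\bb$, define $X_{a,b},Y_{a,b}:\C^I\otimes\C^J\to\Hil$ by
\begin{align*}
X_{a,b}(\delta_u\otimes\delta_v)&=\sqrt{\mu(u)\nu(v)}\,auy_1vb,\\
Y_{a,b}(\delta_u\otimes\delta_v)&=\sqrt{\mu(u)\nu(v)}\,auy_2vb.
\end{align*}
The operators $X_{a,b}Y_{a,b}^*$ are the compressions, to the mutually orthogonal subspaces $a\Hil b$, of the operators in Corollary \ref{cor:blocks}. Hence
\begin{equation}\label{eq:two}
\sum_{a,b}\norm{X_{a,b}}^2\geqslant\frac\kappa2,\qquad\sum_{a,b}\norm{X_{a,b}Y_{a,b}^*}\leqslant\frac\kappa4.
\end{equation}

For any two operators $X,Y$ from a finite-dimensional space to $\Hil$, we have
\begin{equation}\label{eq:top}
\norm{X^*X-Y^*Y}_{\HS}\geqslant\norm{X}^2-\norm{XY^*}.
\end{equation}
To see this, put $r=\norm{X}^2$, and assume that $\norm{XY^*}<r$, as there is nothing to prove otherwise. Choose unit vectors $\alpha,\chi$ with $X\alpha=\sqrt r\,\chi$ and $X^*\chi=\sqrt r\,\alpha$. Then $\norm{Y\alpha}^2=r^{-1}\norm{YX^*\chi}^2\leqslant\norm{XY^*}$, and evaluating at $\alpha$ gives \eqref{eq:top}. By \eqref{eq:two} and \eqref{eq:top}, the operators $\Delta_{a,b}=X_{a,b}^*X_{a,b}-Y_{a,b}^*Y_{a,b}$ satisfy $\sum_{a,b}\norm{\Delta_{a,b}}_{\HS}\geqslant\kappa/4$.

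Now take $g,h$ as in Lemma \ref{lem:gaussian}, and form the independent random elements
\[
x=\sum_{u\in I}g_u\sqrt{\mu(u)}\,u\in P_\bp,\qquad w=\sum_{v\in J}h_v\sqrt{\nu(v)}\,v\in Q_\bq.
\]
Then $axy_1wb=X_{a,b}(g\otimes h)$ and $axy_2wb=Y_{a,b}(g\otimes h)$. That lemma therefore gives
\begin{equation}\label{eq:random}
\E\sum_{a,b}\Big|\norm{axy_1wb}^2-\norm{axy_2wb}^2\Big|\geqslant\frac\kappa{324}.
\end{equation}

It remains to truncate $x$ and $w$. By Wick's formula, $\E[x^*x]=\E[ww^*]=1$ and $\E[(x^*x)^2]=\E[(ww^*)^2]=2$, as operators. Let $C=8000/\kappa$, and put $x_0=x\,1_{[0,C]}(|x|)$ and $w_0=1_{[0,C]}(|w^*|)\,w$. Then
\[
\E[(x-x_0)^*(x-x_0)]\leqslant2C^{-2},\qquad\E[(w-w_0)(w-w_0)^*]\leqslant2C^{-2}.
\]
For a unit vector $y\in\Hil$, write $xyw-x_0yw_0=(x-x_0)yw+x_0y(w-w_0)$. Independence shows that this random vector has $L^2$-norm at most $2\sqrt2/C$, while $xyw$ and $x_0yw_0$ have $L^2$-norm at most $1$. By the Cauchy--Schwarz inequality,
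\[
\E\sum_{a,b}\Big|\norm{axywb}^2-\norm{ax_0yw_0b}^2\Big|\leqslant\frac6C.
\]
Thus \eqref{eq:random} holds for $x_0,w_0$ with lower bound $\kappa/324-12/C>\kappa/700$. Fix values of $g$ and $h$ for which the sum is at least $\kappa/700$. Applying Lemma \ref{lem:contractions} to the contractions $x_0/C$ and $w_0/C$, we obtain the result with $\delta=\kappa/(700\cdot81\,C^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeroone}]
Let $z_1,\ldots,z_l$ be the minimal projections of $\End(\Hil)$, which span this algebra. Fix a tuple $\xi$ and partitions $\bp_0,\bq_0$. By \eqref{eq:distance}, it suffices to treat the tuple of all components $z_j\xi_k$. We may thus assume that $\xi=(\xi_1,\ldots,\xi_m)$, with $m\geqslant2$, and that each $\xi_k$ lies in one of the spaces $z_j\Hil$.

For partitions $\bp,\bq$, write $t_{p,q}=\Tr G_{p,q}$ and $\widehat G_{p,q}=G_{p,q}/t_{p,q}$, omitting from all sums the pairs with $t_{p,q}=0$. Put
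\[
V(\bp,\bq)=\sum_{p,q}t_{p,q}\Vert\widehat G_{p,q}\Vert_{\HS}^2\leqslant\norm{\xi}^2.
\]
If $(\ba,\bb)$ refines $(\bp,\bq)$, then $\widehat G_{p,q}$ is the weighted mean of the $\widehat G_{a,b}$ with $a\leqslant p$ and $b\leqslant q$. Consequently,
\begin{equation}\label{eq:increment}
V(\ba,\bb)-V(\bp,\bq)=\sum_{p,q}\ \sum_{a\leqslant p,\,b\leqslant q}t_{a,b}\Vert\widehat G_{a,b}-\widehat G_{p,q}\Vert_{\HS}^2.
\end{equation}
Given $\eta>0$, choose a refinement $(\bp,\bq)$ of $(\bp_0,\bq_0)$ for which $V$ is within $\eta$ of its supremum over all such refinements. Then \eqref{eq:increment} is at most $\eta$ for every further refinement.

Fix $p,q$ with $t_{p,q}>0$, and let $\sigma_1\geqslant\sigma_2$ be the two largest eigenvalues of $G_{p,q}$, counted with multiplicity. This matrix is block diagonal with respect to the grouping of the indices by the spaces $z_j\Hil$. We may therefore choose corresponding orthonormal eigenvectors $\alpha,\beta$, each supported in a single block. Put
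\[
y_1^{p,q}=\sqrt{\sigma_2/\sigma_1}\,X_{p,q}\alpha,\qquad y_2^{p,q}=X_{p,q}\beta,\qquad D_{p,q}=\frac{\sigma_2}{\sigma_1}|\alpha\rangle\langle\alpha|-|\beta\rangle\langle\beta|.
\]
The vectors $y_1^{p,q},y_2^{p,q}\in p\Hil q$ are orthogonal, both have squared norm $\sigma_2=\sigma_2(p,q)$, and each lies in a single $z_j\Hil$. Hence $y_i=\sum_{p,q}y_i^{p,q}$, $i=1,2$, have the same norm and are orthogonal over $(\bp,\bq)$.

We have $\Tr(D_{p,q}G_{p,q})=0$ and $\norm{D_{p,q}}_{\HS}\leqslant\sqrt2$. For any refinement $(\ba,\bb)$, and $a\leqslant p$, $b\leqslant q$, it follows that
\[
\Big|\norm{ay_1b}^2-\norm{ay_2b}^2\Big|=|\Tr(D_{p,q}G_{a,b})|\leqslant\sqrt2\,t_{a,b}\Vert\widehat G_{a,b}-\widehat G_{p,q}\Vert_{\HS}.
\]
Summing, and using \eqref{eq:increment} and the Cauchy--Schwarz inequality, we get $d_{\bp,\bq}(y_1,y_2)\leqslant\sqrt{2\eta}\,\norm{\xi}$. Proposition \ref{prop:separation} now yields
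\[
\norm{\xi}^2-c(\xi;\bp,\bq)\leqslant(m-1)\sum_{p,q}\sigma_2(p,q)=(m-1)\norm{y_1}^2\leqslant\frac{(m-1)\sqrt{2\eta}\,\norm{\xi}}{\delta}.
\]
Since $\delta$ does not depend on $\eta$, and $\eta$ is arbitrary, $\kappa(\Hil)=1$.
\end{proof}

\section{Simple masas in quasi-regular extensions}\label{section:applications}

\noindent We now prove the results stated in the introduction. The lower bound needed to apply Theorem \ref{thm:zeroone} comes from the Jones projection in \eqref{eq:tunnel}.

\begin{lem}\label{lem:lower}
Suppose that $Q$ has a simple masa, and let $\Hil$ be an irreducible $P$-$Q$ bimodule of finite index. Then $\kappa(\Hil)\geqslant[\widetilde P:P]^{-1}$, where $\widetilde P$ is the commutant of the right action.
\end{lem}

\begin{proof}
Put $s=[\widetilde P:P]^{-1}$, and fix a tuple $\xi$, partitions $\bp,\bq$, and $0<\eps<s$. Choose $P_0$ and $e$ as in \eqref{eq:tunnel}. After conjugating them by a unitary of $P$, we may assume that $\bp\subseteq P_0$.

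By irreducibility, $P_\bp'\cap\widetilde P$ is spanned by $\bp$. Since $E_P(e)=s1$, the conditional expectation of $e$ onto this algebra is $s1$. Thus $s1$ lies in the $w^*$-closed convex hull of $\{u^*eu:u\in\U(P_\bp)\}$, and there is $u\in\U(P_\bp)$ with $\norm{eu\xi}^2\geqslant(s-\eps)\norm{\xi}^2$.

The equivalence $P_0$-$Q$ bimodule $e\Hil$ is s-thin by Proposition \ref{prop:local}(1). Hence there is a refinement $(\ba,\bb)$ of $(\bp,\bq)$, with $\ba\subseteq P_0$, such that $c(eu\xi;\ba,\bb)\geqslant(1-\eps)\norm{eu\xi}^2$. The partition $u^*\ba u$ refines $\bp$, and $e$ commutes with the actions of $\ba$ and $\bb$. By \eqref{eq:basic},
\[
c(\xi;u^*\ba u,\bb)=c(u\xi;\ba,\bb)\geqslant c(eu\xi;\ba,\bb)\geqslant(1-\eps)(s-\eps)\norm{\xi}^2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:sums}
Under the hypotheses of Theorem \ref{thmB}, the bimodule $\Hil$ is s-thin.
\end{prop}

\begin{proof}
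Each finite partial sum is multiplicity free of finite index. It has $\kappa>0$ by Lemmas \ref{lem:lower} and \ref{lem:basic}(1), and so is s-thin by Theorem \ref{thm:zeroone}. Now apply Lemma \ref{lem:basic}(2).
\end{proof}

\noindent Theorem \ref{thmB} follows at once from this and Proposition \ref{prop:local}(2).

\begin{proof}[Proof of Theorem \ref{thmC}]
Group the irreducible summands of $L^2(M)$ into at most $n$ sub-bimodules, each a direct sum of pairwise inequivalent ones. These are s-thin $N$-$N$ bimodules by Proposition \ref{prop:sums}. Parts (1) and (4) of Lemma \ref{lem:basic} give
\[
\kappa({}_ML^2(M)_M)\geqslant\kappa({}_NL^2(M)_N)\geqslant1/n.
\]
As an $M$-$M$ bimodule, $L^2(M)$ is irreducible of finite index, so it is s-thin by Theorem \ref{thm:zeroone}. Proposition \ref{prop:local}(3), for the inclusion $M\subseteq M$, shows that $M$ has a simple masa.

If $n=1$, then $L^2(N)$ occurs only once in $L^2(M)$, so $N'\cap M=\C1$. Moreover, $L^2(M)$ is then s-thin as an $N$-$N$ bimodule, and Proposition \ref{prop:local}(3) applies to $N\subseteq M$.
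\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $[M:N]<\infty$, the $N$-$N$ bimodule $L^2(M)$ is a finite sum of irreducible bimodules of finite index. By Theorem \ref{thmC}, if $N$ has a simple masa then so does $M$.

Conversely, suppose that $M$ has a simple masa. The basic construction $M_1=\langle M,e_N\rangle$ contains $M$ with finite index, so it has a simple masa by the first part. Since $N\cong e_NM_1e_N$, the bimodule $L^2(N)$ is a corner of $L^2(M_1)$, and is s-thin by Proposition \ref{prop:local}(1) and Lemma \ref{lem:basic}(3). Thus $N$ has a simple masa by Proposition \ref{prop:local}(3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
In each case we check the hypothesis of Theorem \ref{thmC} with $n=1$.

\vskip 0.06in
\noindent (1) The bimodules $L^2(N)u_g$, $g\in G$, are irreducible of index one, and they are pairwise inequivalent because the action is outer.

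\vskip 0.06in
\noindent (2) The algebra $N=L(H)$ is the hyperfinite II$_1$ factor, by the assumption on conjugates and Connes's theorem. The space $\ell^2(G)$ is the direct sum of the bimodules $\ell^2(HgH)$, which have finite index since $H$ is commensurated. A bimodular operator $T:\ell^2(HgH)\to\ell^2(G)$ is determined by $\zeta=T\delta_g$, and $\zeta u_g^*$ is invariant under conjugation by the finite index subgroup $H\cap gHg^{-1}$ of $H$. Every nontrivial element has an infinite orbit under this subgroup, so $\zeta\in\C\delta_g$. Hence the bimodules $\ell^2(HgH)$ are irreducible and pairwise inequivalent.

\vskip 0.06in
\noindent (3) The symmetric enveloping factor $S$ of $R_0\subseteq R$ contains the hyperfinite factor $R\,\overline\otimes\,R^{\mathrm{op}}$. By \cite[Section 4]{Po99}, $L^2(S)$ is a direct sum of pairwise inequivalent irreducible bimodules of finite index over this subfactor, indexed by the even vertices of the principal graph.
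\end{proof}

\noindent The bound on the multiplicities in Theorem \ref{thmC} is used only to obtain $\kappa(L^2(M))\geqslant1/n$. Our argument gives no positive lower bound without it, so we close with the following question.

\begin{opr}
Let $N\subseteq M$ be an irreducible quasi-regular inclusion of II$_1$ factors, and suppose that $N$ has a simple masa. Must $M$ have a simple masa when the multiplicities in $L^2(M)$ are unbounded?
\end{opr}

\end{document}
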